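# Undefined width without superdecomposable pure-injectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved in 1984 that a theory of modules over a countable ring admits a superdecomposable pure-injective exactly when its lattice of pp-formulas has undefined width. We show in ZFC that countability cannot be removed. Over any field we construct an algebra and a definable category of modules of undefined width in which every pure-injective is the hull of a direct sum of indecomposables. The dual definable category does contain a superdecomposable pure-injective, so the existence of such modules is not preserved by elementary duality.

## 1. Introduction

A module is *superdecomposable* if it is nonzero and has no indecomposable direct summand. For a module $M$, let $\langle M\rangle$ be the definable subcategory it generates. This contains every model of the complete theory of $M$, and every definable subcategory has this form.

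Let $L(M)$ be the lattice of pp-definable subgroups of $M$. Its *width* is defined exactly when the transfinite process of collapsing all totally ordered intervals ends in the one-point lattice [P1, 10.7]. This condition is self-dual.

Ziegler [Z, 7.1] proved the following; see [HP, Theorem 2.9] for the formulation with definable subcategories.

* **(Z1)** If $\langle M\rangle$ contains a superdecomposable pure-injective, then the width of $L(M)$ is undefined.
* **(Z2)** If the ring is countable, the converse holds.

Whether (Z2) holds over all rings has remained open. For this reason many existence theorems for superdecomposable pure-injectives, such as those in [HP] and [Sa], assume a countable ground field. Countability has been removed for the module categories of von Neumann regular rings (Trlifaj [T]), Bézout domains (Puninski–Toffalori [PT]) and Prüfer domains (Gregory [G]). To my knowledge, no counterexample was known for any definable subcategory, even under additional set-theoretic axioms.

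**Theorem A.** *Let $k$ be a field. There are a $k$-algebra $\Lambda$ of cardinality at most $(|k|+\aleph_2)^{\aleph_0}$ and a left $\Lambda$-module $N$, with dual $N^*=\operatorname{Hom}_k(N,k)$, such that:*

1. *$L(N)$ and $L(N^*)$ have undefined width.*
2. *$\langle N^*\rangle$ contains no superdecomposable pure-injective. Every pure-injective in it is the pure-injective hull of a direct sum of indecomposables.*
3. *$\langle N\rangle$ contains a superdecomposable pure-injective.*

Thus (Z2) is false without countability. The subcategory $\langle N^*\rangle$ is proper. We do not decide the special case of the question in which the definable subcategory is required to be a whole module category (see [G, §3]).

We deduce Theorem A from a statement about abelian categories. An object is *uniform* if it is nonzero and any two nonzero subobjects have nonzero intersection.

**Theorem B.** *There are a small $k$-linear abelian category $\mathcal A$ and a nonzero object $V\in\mathcal A$ such that:*

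1. *$V\oplus V$ embeds in $V$.*
2. *Every nonzero object of $\operatorname{Ind}\mathcal A$ has a uniform subobject.*
3. *$V$ has no uniform subobject in $\operatorname{Ind}(\mathcal A^{\mathrm{op}})$.*

**Method.** Bies and Posur [BP] construct tensor products on Freyd categories, and on free abelian categories, by specifying functors and natural transformations on generators. The universal property then extends them, with the identities they satisfy, to all objects.

A similar principle holds for base change between free algebras. Our category is generated by explicit submodules of free modules over a free algebra $R$. If the generators are obtained by applying $-\otimes_BR$ for a free subalgebra $B$, then so is everything they generate. We prove the case we need directly, as Lemma 1. It makes a fresh variable generic over the whole category constructed so far.

We use fresh variables to attach a uniform object to each of many descending chains. Any map that kills the prescribed lower terms and keeps the chain strictly descending must embed that uniform object. Club guessing shows that we have treated enough chains. This prediction argument is modelled on Shelah's Black Box (see [GT]). The leading-term argument is in the spirit of Cohn's weak algorithm [C].

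## 2. Standard facts

**(F1)** Let $\mathcal A$ be a small abelian category. Then $\operatorname{Ind}\mathcal A$ is a locally coherent Grothendieck category, and $\mathcal A$ is its exact full subcategory of finitely presented objects. Every object is a quotient of a direct sum of objects of $\mathcal A$. Every subobject of an object of $\mathcal A$ is the directed union of its subobjects lying in $\mathcal A$. Thus the subobjects of $O\in\mathcal A$ in $\operatorname{Ind}\mathcal A$ correspond to the ideals of its subobject lattice in $\mathcal A$. See [H, K].

**(F2)** Let $N$ be a left module over a $k$-algebra $\Lambda$. Let $\mathcal B(N)$ be the category whose objects are the quotients $\varphi(N)/\psi(N)$ of pp-definable subgroups of powers of $N$, and whose morphisms are the pp-definable maps. It is the Serre quotient of the free abelian category $(\Lambda\text{-mod},\mathrm{Ab})^{\mathrm{fp}}$ by the functors vanishing on $N$. Then:

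* The pure-injectives of $\langle N^*\rangle$ form a category equivalent to the injectives of $\operatorname{Ind}\mathcal B(N)$, via $M\mapsto M\otimes_\Lambda-$.
* The pure-injectives of $\langle N\rangle$ form a category equivalent to the injectives of $\operatorname{Ind}(\mathcal B(N)^{\mathrm{op}})$.
* Taking annihilators is an anti-isomorphism $L(N)\to L(N^*)$.

See [H, K] and [P2, Chapters 1, 10 and 12].

**(F3) Club guessing** (Shelah [Sh, III §2]; see [AM, Theorem 2.17]). One can choose, for every $\delta<\omega_2$ of cofinality $\omega$, a strictly increasing sequence $(\delta_n)_{n<\omega}$ cofinal in $\delta$, so that every closed unbounded subset of $\omega_2$ contains all the terms of one of these sequences. We fix such a choice.

## 3. Definable submodules over a free algebra

Let $R=k\langle X\rangle$ be the free associative algebra on a set $X$. Let $\Sigma$ be an indexed family of right submodules of finite powers of $R$, called *predicates*.

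A subset of $R^m$ is *$\Sigma$-definable* if it is defined by an existentially quantified finite conjunction of homogeneous $k$-linear equations and conditions $\bar y\in P$ with $P\in\Sigma$. Definable sets are right $R$-submodules. They are closed under finite products, sums, intersections and projections.

Define a category $\mathcal A(\Sigma)$ as follows. Its objects are the quotients $b/a$, where $a\le b\le R^m$ are definable. Its morphisms $b/a\to b'/a'$ are the maps whose graph, pulled back to $b\times b'$, is definable. All morphisms are right $R$-linear.

Kernels, images and inverses of definable maps are definable. So $\mathcal A(\Sigma)$ is a small abelian category, with kernels and cokernels computed as for modules. The subobjects of $b/a$ correspond to the definable sets between $a$ and $b$. We write $V$ for $R$ regarded as an object.

For $Z\subseteq X$, put $B=k\langle X\setminus Z\rangle$. A right submodule $D\le R^m$ *avoids $Z$* if it is generated by $D\cap B^m$. Sums of such submodules again avoid $Z$.

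**Lemma 1.** *If every predicate in $\Sigma$ avoids $Z$, then every $\Sigma$-definable set avoids $Z$.*

*Proof.* The algebra $R$ is a free left $B$-module on the words $w$ that are empty or begin with a letter of $Z$. Let $\partial_w:R\to B\subseteq R$ be the coefficient maps, and apply them coordinatewise to $R^m$. A right submodule avoids $Z$ if and only if it is stable under all $\partial_w$. Each $\partial_w$ is $k$-linear and preserves the predicates, so it preserves every definable set. ∎

**Lemma 2 (leading terms).** *Let $D\le R^m$ avoid $Z$. Suppose that*
$$v_0+\sum_{j=1}^p(v_j+v'_jz_j)r_j\in D,$$
*where $v_0,v_j,v'_j\in B^m$, $z_j\in Z$, and the $r_j\in R$ are not all zero. Then there are $z\in Z$ and scalars $c_j\in k$, not all zero, such that $c_j=0$ whenever $z_j\ne z$, and $\sum_jc_jv'_j\in D$.*

*Proof.* Among the words occurring in the $r_j$, choose a word $w$ containing the largest number of letters from $Z$. Suppose it occurs in $r_{j_0}$, and put $z=z_{j_0}$. Let $c_j$ be the scalar coefficient of $w$ in $r_j$ if $z_j=z$, and let $c_j=0$ otherwise.

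Apply $\partial_{zw}$ to the displayed element. The terms $v_0$ and $v_jr_j$ contain too few letters from $Z$ to contribute. The remaining terms give $\sum_jc_jv'_j$. ∎

## 4. The construction

Put $\mu=(|k|+\aleph_2)^{\aleph_0}$. Let $X$ be the disjoint union of sets $X_\alpha$, for $\alpha<\omega_2$, each of cardinality $\mu$. Write $X_{<\alpha}$ and $X_{\ge\alpha}$ for the evident unions.

We define an increasing chain of families $\Sigma_\alpha$, with $\Sigma_0=\varnothing$ and with unions at limit ordinals. Each $\Sigma_\alpha$ will have at most $\mu$ members, all avoiding $X_{\ge\alpha}$.

**Cells.** Suppose that $\Sigma_\gamma$ has been defined. A *$\gamma$-cell* is a pair $q=(a,u)$, where $a$ is a right ideal of $R$ and $u\in k\langle X_{<\gamma}\rangle\setminus a$, such that
$$\Gamma(q)=\{(r,y)\in R^2: y\in ur+a\}$$
is $\Sigma_\gamma$-definable. Its *top* is $b=a+uR$. Both $a$ and $b$ are then $\Sigma_\gamma$-definable. A $\gamma$-cell is also a $\gamma'$-cell for every $\gamma'\ge\gamma$.

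There are at most $\mu$ such cells. Fix an injection
$$\sigma\longmapsto x_{\gamma,\sigma}\in X_{\gamma+1}$$
on the set of finite sequences of $\gamma$-cells.

**Traps.** Let $\delta<\omega_2$ have cofinality $\omega$. A *$\delta$-trap* is a sequence $\eta=(q_n)_{n<\omega}$ in which $q_n=(a_n,u_n)$ is a $\delta_n$-cell, with top $b_n$, satisfying the following condition. Put
$$x_n=x_{\delta_n,(q_0,\dots,q_n)}.$$
Then for every $n$ there is $t_n\in\{x_n,\,1-x_n\}$ such that
$$a_n\le a_{n+1},\qquad b_{n+1}\le a_n+u_nt_nR. \tag{1}$$

We fix a choice of the $t_n$ for each trap. The $a_n$ increase, the $b_n$ decrease, and $a_m\le b_n$ for all $m,n$. Put $a_\infty=\bigcup_na_n$. Then
$$u_n\notin a_\infty\quad\text{for all } n. \tag{2}$$
Indeed, $u_n\in a_m$ with $m\ge n$ would give $u_m\in b_m\le b_n\le a_m$.

**The step from $\Sigma_\alpha$ to $\Sigma_{\alpha+1}$.**

* If $\alpha$ is a successor, add the graph $\{(r,xr):r\in R\}$ of each $x\in X_\alpha$.
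* If $\alpha=\delta$ has cofinality $\omega$, there are at most $\mu^{\aleph_0}=\mu$ $\delta$-traps. Choose pairwise distinct variables $z_{\eta,n}\in X_\delta$, for $\delta$-traps $\eta$ and $n<\omega$. For each $\eta$, add the right ideal
$$Y_\eta=a_\infty+\sum_{n<\omega}(1+u_nz_{\eta,n})R.$$
* Otherwise add nothing.

The requirements on $\Sigma_{\alpha+1}$ clearly hold. Finally, put
$$\Sigma=\bigcup_{\alpha<\omega_2}\Sigma_\alpha,\qquad \mathcal A=\mathcal A(\Sigma).$$
From now on, "definable" without qualification means $\Sigma$-definable.

Since $u_nz_{\eta,n}\in b_n$, we have $Y_\eta+b_n=R$. By modularity,
$$(Y_\eta\cap b_n)+b_m=b_n\qquad(m\ge n). \tag{3}$$

## 5. Eliminating a predicate

Fix a step $\alpha$. A set is *old* if it is $\Sigma_\alpha$-definable. A predicate is *new* if it is added at step $\alpha$. By Lemma 1, old sets avoid $X_{\ge\alpha}$.

To a new predicate $P\le R^d$ we attach old submodules $a_n^P\le b_n^P$. For a graph, take $a_n^P=0$ and $b_n^P=0\times R$. For $Y_\eta$, take the $a_n$ and $b_n$ of $\eta$. In both cases,
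$$a_n^P\le P,\qquad P+b_n^P=R^d,\qquad b_n^P/a_n^P\text{ is a cyclic right module}. \tag{4}$$

Let $P_i\le R^{d_i}$, for $1\le i\le s$, be new predicates, with repetitions allowed. Put
$$F=\prod_iR^{d_i},\qquad \mathbf P=\prod_iP_i,\qquad A_n=\prod_ia_n^{P_i}\le\mathbf P.$$
For $\rho\le R^m\times F$ and $W\le F$, write
$$\rho(W)=\{y:(y,w)\in\rho\text{ for some }w\in W\}.$$
Every $\Sigma_{\alpha+1}$-definable set has the form $\rho(\mathbf P)$ with $\rho$ old. To see this, give each occurrence of a new predicate in a defining formula its own tuple of variables. We call $\rho(\mathbf P)$ an *expression of length $s$*. Expressions of length $0$ define old sets.

A *direction* is a nonzero $c\in k^s$ such that all $P_i$ with $c_i\neq0$ are the same predicate $P$. For such a $c$, put
$$cb_n^P=\{(c_iy)_i:y\in b_n^P\}\le F,$$
with zero entries wherever $c_i=0$.

An invertible scalar matrix acting on the coordinates belonging to $P$ preserves $\mathbf P$, every $A_n$, and the class of old sets. So, after changing and reordering coordinates, we may assume that a given direction is the first basis vector $e_1$.

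**Lemma 3 (reduction).** *If $\rho\le R^m\times F$ is old and contains $0\times cb_n^P$ for a direction $c$, then $\rho(\mathbf P)$ has an expression of length $s-1$.*

*Proof.* Assume $c=e_1$. By (4),
$$\rho(\mathbf P)=\rho(\mathbf P+e_1b_n^P)=\rho(R^{d_1}\times P_2\times\dots\times P_s).$$
Now project the coordinate $R^{d_1}$ out of $\rho$. ∎

**Lemma 4 (dichotomy).** *For every old $D\le F$ there is an $n$ such that at least one of the following holds:*

* (i) $D\cap\mathbf P\le A_n$;
* (ii) $cb_n^P\le D+A_n$ *for some direction $c$, with predicate $P$.*

*Proof.* Suppose first that the $P_i$ are the graphs of variables $x_i\in X_\alpha$. If (i) fails, then $D$ contains a nonzero tuple $((r_i,x_ir_i))_i$. Lemma 2, with $Z=X_\alpha$, gives a direction $c$ with $((0,c_i))_i\in D$. Since $D$ is a right submodule, (ii) holds.

Now let $\alpha=\delta$ and $P_i=Y_{\eta_i}$. Mark the data of $\eta_i$ with a superscript $i$, and put $A_\infty=\bigcup_nA_n$. Assume that (ii) fails for every $n$. We prove (i) in two steps.

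*Step 1: $D\cap\mathbf P\le A_\infty$.* An element of $D\cap\mathbf P$ is a finite sum
$$a+\sum_{i,m}(e_i+e_iu_m^iz_{\eta_i,m})r_{i,m},\qquad a\in A_\infty.$$
The submodule $D+A_\infty$ avoids $X_\delta$. Suppose some $r_{i,m}$ is nonzero. The variable $z_{\eta,m}$ determines both $\eta$ and $m$. So Lemma 2 gives a trap $\eta$, an index $m$ and a direction $c$ with predicate $Y_\eta$ such that $cu_m\in D+A_\infty$, where $u_m$ belongs to $\eta$.

Choose $n\ge m$ with $cu_m\in D+A_n$. Then
$$cb_n\le cb_m=ca_m+cu_mR\le D+A_n,$$
contrary to our assumption. Hence all $r_{i,m}$ vanish.

*Step 2: $D\cap A_\infty\le A_n$ for some $n$.* Choose $n$ so large that $D$ is $\Sigma_{\delta_n}$-definable and distinct traps among the $\eta_i$ have distinct initial segments $(q_0,\dots,q_n)$. Then $x_n^i=x_n^j$ only if $\eta_i=\eta_j$. The set
$$\widetilde D=\{r\in R^s:(u_n^ir_i)_i\in D+A_n\}$$
is definable from $D$ and the $\Gamma(q_n^i)$. It is therefore $\Sigma_{\delta_n}$-definable, and so it avoids $X_{\delta_n+1}$.

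Let $y\in D\cap A_\infty$. Since $a_\infty^i\le b_{n+1}^i$, condition (1) lets us write
$$y=a+(u_n^it_n^ir_i)_i,\qquad a\in A_n.$$
Thus $(t_n^ir_i)_i\in\widetilde D$.

Suppose some $r_i$ is nonzero. Apply Lemma 2 to $\widetilde D$, with $Z=X_{\delta_n+1}$, $z_i=x_n^i$, $v_i\in\{0,e_i\}$ and $v'_i=\pm e_i$. It yields a direction $c$ lying in $\widetilde D$. For the trap belonging to $c$, this says $cu_n\in D+A_n$. Hence $cb_n\le D+A_n$, again contrary to our assumption. So all $r_i$ vanish and $y\in A_n$. ∎

## 6. Every trap gives a uniform object

Fix a $\delta$-trap $\eta$, with data $a_n,u_n,b_n$, and put $Y=Y_\eta$. Call a right submodule $E\le Y$

* *small* if $E\le a_n$ for some $n$;
* *large* if $Y\cap b_n\le E+a_n$ for some $n$.

Both conditions persist as $n$ increases. Hence $E+a_l$ is small, respectively large, if and only if $E$ is.

**Lemma 5.** *For $y\in Y$ and $l<\omega$, the submodule $yR+a_l$ is not large.*

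*Proof.* Put $y_n=1+u_nz_{\eta,n}$. The right ideal $a_\infty$ avoids $X_\delta$. By Lemma 2 and (2), the $y_n$ are right $R$-linearly independent modulo $a_\infty$.

Given $n$, choose $m>n$ with $y\in a_\infty+\sum_{j<m}y_jR$. Then $y_m-y_n$ lies in $Y\cap b_n$, but not in $yR+a_\infty$. ∎

**Proposition 6.** *Every definable $E\le Y$ is small or large.*

*Proof.* We prove this for $\Sigma_\alpha$-definable $E$ by induction on $\alpha\ge\delta+1$. Limit stages are immediate.

*Initial stage.* Use the terminology of §5 for step $\delta$. We show, by induction on $s$, that $E\cap Y$ is small or large whenever $E=\rho(\mathbf P)\le R$ has an expression of length $s$.

Apply Lemma 4 to $\rho\le R\times F$ and the list $(Y,P_1,\dots,P_s)$. In case (i), $E\cap Y\le a_n$.

In case (ii), there is a direction $c=(c_0,\dots,c_s)$, with predicate $P$, such that
$$cb_n^P\le\rho':=\rho+(a_n\times A_n).$$
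Since $A_n\le\mathbf P$ and $a_n\le Y$, we have
$$\rho'(\mathbf P)=E+a_n,\qquad (E+a_n)\cap Y=(E\cap Y)+a_n.$$

If $c_0=0$, then $s\geq1$, and Lemma 3 gives an expression of length $s-1$ for $E+a_n$. The induction hypothesis applies.

If $c_0\ne0$, then $P=Y$. For each $y\in Y\cap b_n$, the tuple $(c_iy)_i$ lies in $\rho'\cap(R\times\mathbf P)$, so $y\in E+a_n$. Hence $E\cap Y$ is large.

*Successor stage.* Assume the assertion for $\Sigma_\alpha$, where $\alpha\ge\delta+1$, and use the terminology of §5 for step $\alpha$. Now $Y$ is old. Write $E=\rho(\mathbf P)$ with $\rho\le Y\times F$ old. We induct on the length $s$. For $s=0$, the set $E$ is old.

Let $D$ be the projection of $\rho$ to $F$, and take $n$ from Lemma 4. The set $\rho(A_n)\le E$ is old, hence small or large. If it is large, so is $E$. We may therefore assume $\rho(A_n)\le a_l$ for some $l$.

In case (i), $E=\rho(D\cap\mathbf P)\le\rho(A_n)$ is small.

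In case (ii), put $\rho_1=\rho+(a_l\times A_n)$. Then $\rho_1(A_n)=a_l$, and the projection of $\rho_1$ to $F$ contains $cb_n^P$. So $\rho_1$ induces a right $R$-linear map
$$b_n^P/a_n^P\longrightarrow Y/a_l.$$
Its image is $W/a_l$, where $W=\rho_1(cb_n^P)$ is old. By (4) this image is cyclic, so $W$ is not large by Lemma 5. Hence $W\le a_{l'}$ for some $l'\ge l$.

It follows that
$$\rho_2=\rho_1+(a_{l'}\times0)\le Y\times F$$
contains $0\times cb_n^P$. By Lemma 3, the set $\rho_2(\mathbf P)=E+a_{l'}$ has an expression of length $s-1$. It is therefore small or large, and so is $E$. ∎

Let $K_\eta$ be the union of the subobjects $a_n$ of $Y$, formed in $\operatorname{Ind}\mathcal A$. Put
$$U_{\eta,n}=(Y\cap b_n)/K_\eta.$$
These objects form a descending chain.

**Corollary 7.** *Each $U_{\eta,n}$ is nonzero, and each of its nonzero subobjects contains $U_{\eta,m}$ for some $m\ge n$. In particular, $U_{\eta,n}$ is uniform.*

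*Proof.* Suppose $U_{\eta,n}=0$. Since $Y\cap b_n$ is finitely presented in $\operatorname{Ind}\mathcal A$, it is contained in some $a_l$. Then $a_l$ is large, contrary to Lemma 5.

By (F1), the preimage in $Y\cap b_n$ of a nonzero subobject of $U_{\eta,n}$ contains a definable $E$ that is not small. By Proposition 6, $E$ is large, which gives the assertion. ∎

## 7. Maps from $V$

Call $M\in\operatorname{Ind}\mathcal A$ *trap-free* if no $U_{\eta,n}$ embeds in $M$. Subobjects of trap-free objects are trap-free.

**Proposition 8.** *If $M$ is nonzero and trap-free, then $\operatorname{Hom}(V,M)\ne0$.*

*Proof.* Suppose that $M$ is trap-free and $\operatorname{Hom}(V,M)=0$. The class
$$\mathcal T=\{O\in\mathcal A:\operatorname{Hom}(O,M)=0\}$$
is closed under quotients and extensions. We show by induction on $\alpha$ that it contains every $\Sigma_\alpha$-definable set. Then $\mathcal T=\mathcal A$, and $M=0$ by (F1).

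For $\alpha=0$, every definable set is isomorphic to a finite power of $V$, by linear algebra over $k$. Limit stages are immediate. So fix a step $\alpha$, and assume that all old sets lie in $\mathcal T$.

*First, $P\cap b_n^P\in\mathcal T$ for every new predicate $P$.* For a graph this intersection is zero. Let $P=Y_\eta$, and let $f:Y_\eta\cap b_n\to M$ be a morphism. It vanishes on each of the old objects $a_l$, so it factors through $U_{\eta,n}$. The induced map is not a monomorphism, so by Corollary 7 it vanishes on some $U_{\eta,m}$. By (3), $f$ therefore factors through
$$(Y_\eta\cap b_n)/(Y_\eta\cap b_m)\cong b_n/b_m.$$
This is a quotient of an old set, so $f=0$.

*Next, every $\rho(\mathbf P)\le R^m$ lies in $\mathcal T$.* We induct on the length $s$, the case $s=0$ being known. Let $D$ be the projection of $\rho$ to $F$. The object $\rho(\mathbf P)$ is a quotient of $\rho\cap(R^m\times\mathbf P)$. The latter maps onto $D\cap\mathbf P$, with old kernel $\rho\cap(R^m\times0)$. So it suffices to show that $D\cap\mathbf P\in\mathcal T$.

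Apply Lemma 4. In case (i), $D\cap\mathbf P=D\cap A_n$ is old.

In case (ii), assume $c=e_1$, and put $D'=D+A_n$ and $b=b_n^{P_1}$. Thus $e_1b\le D'$. By modularity and (4), there are exact sequences
$$0\to P_1\cap b\to D'\cap\mathbf P\to
\frac{D'\cap(R^{d_1}\times P_2\times\dots\times P_s)}{e_1b}\to0,$$
$$0\to D\cap A_n\to D\cap\mathbf P\to(D'\cap\mathbf P)/A_n\to0.$$
In the first sequence, the left term lies in $\mathcal T$ by the previous part. The numerator of the right term has an expression of length $s-1$. Hence $D'\cap\mathbf P\in\mathcal T$. Since $D\cap A_n$ is old, the second sequence gives $D\cap\mathbf P\in\mathcal T$. ∎

## 8. Proof of Theorem B

**Part (1).** For distinct $x,x'\in X_1$, the map $(r,r')\mapsto xr+x'r'$ is definable and injective.

**Part (2).** We prove that every nonzero object of $\operatorname{Ind}\mathcal A$ contains a simple object or some $U_{\eta,n}$. Both kinds of object are uniform.

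Suppose instead that $M\ne0$ is trap-free and has no simple subobject. By Proposition 8 there is a nonzero morphism $h:V\to M$. For definable $b\le R$, let $h(b)$ denote the image of $b$ in $M$.

By a cell we now mean a $\gamma$-cell for some $\gamma<\omega_2$. Call a cell $(a,u)$ with top $b$ *good* if $h(a)=0$ and $h(b)\ne0$. The $0$-cell $(0,1)$ is good.

**Claim.** *Let $(a,u)$ be a good cell with top $b$, and let $x$ be a variable whose graph is in $\Sigma$. There are $t\in\{x,1-x\}$ and a good cell $(a',u')$ with top $b'$ such that*
$$a\le a',\qquad b'\le a+utR,\qquad h(b')\subsetneq h(b).$$

*Proof.* The right ideals $a+uxR$ and $a+u(1-x)R$ are definable, and their sum is $b$. Choose $t$ so that $W=a+utR$ satisfies $h(W)\ne0$.

Since $h(W)$ is not simple, it has a nonzero proper subobject $M'$. By Proposition 8 there is a nonzero morphism $g:V\to M'$.

By (F1), $h(W)$ is the directed colimit of the objects $W/a'$, where $a'$ is definable, $a\le a'\le W$ and $h(a')=0$. Since $V$ is finitely presented, $g$ lifts to a morphism $g':V\to W/a'$ in $\mathcal A$ for one such $a'$.

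Let $u'\in W$ represent $g'(1)$. By $R$-linearity, $g'(r)=u'r+a'$. Thus $\Gamma(a',u')$ is definable, and $u'\notin a'$ because $g\neq0$. So $(a',u')$ is a cell. Its top satisfies $b'\le W$ and
$$0\ne h(b')=\operatorname{im}g\le M'\subsetneq h(W)\le h(b).$$
This proves the Claim. ∎

We now define good cells $q(\gamma_0,\dots,\gamma_{n-1})$ for certain finite increasing sequences in $\omega_2$. Start with $q(\varnothing)=(0,1)$. Suppose that all terms of
$$\sigma=\bigl(q(\varnothing),\,q(\gamma_0),\,\dots,\,q(\gamma_0,\dots,\gamma_{n-1})\bigr)$$
are defined and are $\gamma_n$-cells. Then choose $q(\gamma_0,\dots,\gamma_n)$ by applying the Claim to the last term of $\sigma$ and the variable $x_{\gamma_n,\sigma}$.

For a finite sequence $\bar\gamma$, let $\ell(\bar\gamma)$ be the least $\beta$ such that $q(\bar\gamma)$ is a $\beta$-cell. Put $\ell(\bar\gamma)=0$ if $q(\bar\gamma)$ is undefined. The nonzero ordinals below $\omega_2$ that are closed under $\ell$ form a closed unbounded set. By (F3), there is a $\delta$ such that every $\delta_n$ lies in this set.

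By induction on $n$, the cell
$$q_n=q(\delta_0,\dots,\delta_{n-1})$$
is defined and is a $\delta_n$-cell. By construction, $\eta=(q_n)_{n<\omega}$ is a $\delta$-trap, and
$$h(a_n)=0,\qquad h(b_{n+1})\subsetneq h(b_n)\qquad\text{for all }n.$$

Thus $h$ induces a map $U_{\eta,0}\to M$. It is not a monomorphism, because $M$ is trap-free. By Corollary 7, $h(Y_\eta\cap b_n)=0$ for some $n$. But then (3) gives
$$h(b_n)=h(Y_\eta\cap b_n)+h(b_{n+1})=h(b_{n+1}),$$
a contradiction. This proves (2).

**Part (3).** By (F1), every nonzero subobject of $V$ in $\operatorname{Ind}(\mathcal A^{\mathrm{op}})$ contains one given by a quotient $V/D$ in $\mathcal A$, with $D\ne R$ definable. It suffices to show that no such subobject is uniform.

Choose a successor $\alpha$ such that $D$ is $\Sigma_\alpha$-definable, and take $x\in X_\alpha$. Put
$$D_1=D+xR,\qquad D_2=D+(1-x)R.$$
Both are definable, and both are proper. Indeed, suppose $1-tr\in D$ with $t\in\{x,1-x\}$. If $r=0$, then $1\in D$. If $r\ne0$, then Lemma 2 gives $1\in D$. Either conclusion contradicts $D\neq R$.

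Since $D_1+D_2=R$, the objects $V/D_1$ and $V/D_2$ are nonzero subobjects of $V/D$ in $\mathcal A^{\mathrm{op}}$ with zero intersection. This proves (3). ∎

## 9. Proof of Theorem A

Let $Q$ be the quiver with

* a vertex $0$, carrying a loop for each variable whose graph is in $\Sigma$;
* a vertex $\eta$ and an arrow $\eta\to0$ for each predicate $Y_\eta$.

Let $\Lambda$ be the path algebra $kQ$ with an identity adjoined, so that $|\Lambda|\le\mu$. Put
$$N=R\oplus\bigoplus_\eta Y_\eta.$$
This is a left $\Lambda$-module: the loops act on $R$ by left multiplication, and the other arrows act by the inclusions $Y_\eta\to R$.

For a finite set $T$ of vertices containing $0$, let $\varepsilon_T$ be the sum of their idempotents. We regard $\varepsilon_TN$ as a definable subset of $R^T$.

The coefficients of a given pp-formula involve only finitely many paths. If $T$ contains their vertices, then $\varepsilon_T$ commutes with these coefficients, and they act on $(1-\varepsilon_T)N$ as scalars. Hence every pp-definable subgroup of $N^m$ has the form
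$$E\ \oplus\ \bigl((1-\varepsilon_T)N\otimes_kH\bigr), \tag{5}$$
where $E\le(\varepsilon_TN)^m$ is $\Sigma$-definable and $H\le k^m$ is a subspace. Conversely, every subgroup of the form (5) is pp-definable.

In particular, the pp-definable subgroups of powers of the summand $R$ are exactly the $\Sigma$-definable sets. So $\mathcal A$ is a full subcategory of $\mathcal B=\mathcal B(N)$, closed up to isomorphism under subobjects and quotients. Up to isomorphism, it contains every $\varepsilon_TN$.

By (F1), an object of $\mathcal A$ has the same subobject lattice in $\operatorname{Ind}\mathcal A$ as in $\operatorname{Ind}\mathcal B$. The same holds for the opposite categories.

**Part (2).** Let $0\ne M\in\operatorname{Ind}\mathcal B$. If some object of $\mathcal A$ has a nonzero map to $M$, then the image has a uniform subobject, by Theorem B(2) and the preceding paragraph.

Otherwise, (F1) and (5) give a nonzero map $N\to M$, and this map vanishes on every $\varepsilon_TN$. By (5), each pp-definable subgroup of $N$ either lies in some $\varepsilon_TN$ or contains some $(1-\varepsilon_T)N$. Hence the quotient of $N$ by the union of the $\varepsilon_TN$, formed in $\operatorname{Ind}\mathcal B$, is simple. So $M$ has a simple subobject.

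Thus every nonzero injective of $\operatorname{Ind}\mathcal B$ has a uniform subobject, whose injective hull is an indecomposable direct summand. By (F2), $\langle N^*\rangle$ contains no superdecomposable pure-injective.

Every pure-injective is the direct sum of the hull of a direct sum of indecomposables and a module that is zero or superdecomposable [Z, 6.1]. Definable subcategories are closed under summands, so the second assertion of (2) follows.

**Part (3).** By Theorem B(3), $V$ has no uniform subobject in $\operatorname{Ind}(\mathcal B^{\mathrm{op}})$. An indecomposable summand of its injective hull would be uniform and would meet $V$ nontrivially. So the hull has no indecomposable summand. By (F2), it corresponds to a superdecomposable pure-injective in $\langle N\rangle$.

**Part (1).** By part (3) and (Z1), the width of $L(N)$ is undefined. The lattice $L(N^*)$ is anti-isomorphic to $L(N)$, and having width is self-dual. So the width of $L(N^*)$ is undefined too. ∎
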